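\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}

\begin{document}

\title[A short proof of the incompressible limit]
{A short proof of the incompressible limit for a lattice gas with mesoscopic jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Beltr\'an and Landim on the incompressible limit of a stochastic lattice gas with mesoscopic jumps. The argument needs no spectral gap, no one-block estimate and no equivalence of ensembles. It keeps only one of the restrictions on the scaling exponents and provides a rate of convergence.
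\end{abstract}

\maketitle

\section{Introduction}

Stochastic lattice gases are among the few microscopic systems from which equations of fluid mechanics can be rigorously derived. Esposito, Marra and Yau \cite{emy} and Quastel and Yau \cite{qy} obtained the incompressible Navier-Stokes equation from such a gas by the non-gradient method.

Beltr\'an and Landim \cite{bl} avoided that method by letting particles jump over a mesoscopic distance. In their model each particle carries a velocity from a finite set $\mc V$. Particles of equal velocity perform a weakly asymmetric exclusion process of range $M\ll N$ on a torus of side $N$, and particles at a common site collide, preserving momentum. Their theorem describes, in every dimension, the evolution of a perturbation of size $N^{-b}$ of the equilibrium of density $1/2$.

The proof in \cite{bl} combines Yau's relative entropy method \cite{y} with a one-block estimate. It uses the Feynman-Kac formula, a perturbative bound on a principal eigenvalue, and an equivalence of ensembles based on a local central limit theorem. It also needs a polynomial bound on the spectral gap of the full dynamics in a cube, which is a hypothesis of the theorem and is verified for one set of velocities. Van Meurs, Tsunoda and Xu \cite{mtx1,mtx2} have since treated gases with nearest-neighbor jumps, again through a spectral gap and the equivalence of ensembles. In the absence of collisions, Jara, Landim and Tsunoda \cite{jlt} use instead the entropy estimate of Jara and Menezes \cite{jm}. As noted in \cite{mtx1}, collisions prevent a direct application of that estimate.

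We show here that the theorem of \cite{bl} follows from two elementary inequalities. The entropy production is exactly a polynomial of degree two in the centered occupation variables. Since jumps are long, its quadratic part is already averaged over cubes of side $M$, and Pinsker's inequality bounds it by the entropy. By the macroscopic equation, its linear part is, to leading order, a combination of the expressions
\[
\eta(x,v)+\eta(x,w)-\eta(x,v')-\eta(x,w')\;,\qquad v+w=v'+w'\;.
\]
The main observation is that each of these is a multiple of the current of a single collision plus four cubic monomials; see \eqref{key}. The current is controlled by the Dirichlet form, and a single jump turns each monomial into an averaged quadratic term. Thus the process is never restricted to a cube, and canonical measures do not appear.

Several ingredients are borrowed. The form of Yau's inequality and the expansion in the variables $\omega_x$ come from \cite{jm}, and the a priori bound on the Dirichlet form from \cite{gpv}. Replacing one factor of a monomial by an average, with no spectral gap, is an idea of \cite{gjs,jm}. In another setting, \cite{gkx} exploits long jumps and the bilinearity of the rates to bypass the usual replacement lemmas. Lemma \ref{static} is a bound of the kind usually deduced from exponential estimates on quadratic forms \cite{jw,jm}. We prove it by Marton's argument \cite{m}; for related uses of martingales see \cite{lln,z}. The splitting into collision invariants and their orthogonal complement is classical in kinetic theory \cite{g}.

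Section \ref{sec2} contains the model and the results. They are proved in Section \ref{sec3} from the two inequalities, which are established in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6}, which is not needed for the proof, discusses the hypothesis on the conserved quantities.

\section{Notation and Results}
\label{sec2}

Let $\mc V\neq\{0\}$ be a nonempty finite subset of $\bb R^d$, invariant under reflections and permutations of the coordinates. Let $\bb T_N^d=(\bb Z/N\bb Z)^d$ and $X_N=\{0,1\}^{\bb T_N^d\times\mc V}$. For $\eta\in X_N$ write $\eta_x=(\eta(x,v))_{v\in\mc V}$ and $\sigma(x,v)=2\eta(x,v)-1$. Fix $a,b>0$ such that
\begin{equation}
\label{ab}
a+\Big(1+\frac2d\Big)b\;<\;1\;,
\end{equation}
and set
\[
\epsilon=N^{-b}\;,\qquad M=\lfloor N^{1-a-b}\rfloor\;,\qquad \Lambda_M=\{-M,\dots,M\}^d\;.
\]
Condition \eqref{ab} says that $M^{-d}=o(\epsilon^2)$. Write $x\sim y$ if $y-x\in\Lambda_M\setminus\{0\}$. For large $N$, each site has $n=|\Lambda_M|-1$ such neighbors. Sums over $x\sim y$ run over ordered pairs.

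The jump rates are
\[
p_N(z,v)\;=\;\frac{A_M}{M^{d+2}}\,\big\{2+N^{-a}q_M(z,v)\big\}\;,\qquad z\in\Lambda_M\;,
\]
where $q_M$ is bounded uniformly in $M$ and
\begin{equation}
\label{moments}
\frac{A_M}{M^{d+2}}\sum_{z\in\Lambda_M}z_iz_j=\delta_{i,j}\;,\qquad
\frac{A_M}{M^{d+1}}\sum_{z\in\Lambda_M}q_M(z,v)\,z=v\;.
\end{equation}
In particular, $M^{d+2}p_N(z,v)$ is bounded away from $0$ and $\infty$ for large $N$.

Let $\mc Q$ be the set of quadruples $q=(v,w,v',w')$ of distinct velocities with $v+w=v'+w'$. (Distinctness is implicit in \cite{bl}: any other quadruple has rate zero or would change the mass.) Put
\[
p(x,q,\eta)\;=\;\eta(x,v)\,\eta(x,w)\,[1-\eta(x,v')]\,[1-\eta(x,w')]\;.
\]
The configuration $\eta^{x,q}$ is obtained by exchanging $\eta(x,v)$ with $\eta(x,v')$ and $\eta(x,w)$ with $\eta(x,w')$. The configuration $\eta^{x,y,v}$ is obtained by exchanging $\eta(x,v)$ with $\eta(y,v)$. A \emph{move} $m$ is either a jump $(x,y,v)$, with $x\sim y$, or a collision $(x,q)$. The generator is
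\[
(\mc L_Nf)(\eta)\;=\;\sum_m c_m(\eta)\,[f(\eta^m)-f(\eta)]\;,
\]
where
\[
c_{x,y,v}(\eta)=N^2p_N(y-x,v)\,\eta(x,v)[1-\eta(y,v)]\;,\qquad
c_{x,q}(\eta)=N^2p(x,q,\eta)\;.
\]
We write $S^N_t$ for its semigroup and $H(\mu|\nu)=E_\mu[\log(d\mu/d\nu)]$ for the relative entropy.

\subsection{The invariant states}

Endow $\bb R^{\mc V}$ with the Euclidean inner product. The space of collision invariants is
\[
\mc I\;=\;\big\{\lambda\in\bb R^{\mc V}:\ \lambda_v+\lambda_w=\lambda_{v'}+\lambda_{w'}\ \text{ for all }(v,w,v',w')\in\mc Q\big\}\;.
\]
The quantity $\sum_{x,v}\lambda_v\eta(x,v)$ is conserved exactly when $\lambda\in\mc I$. Mass and momentum correspond to the subspace $\mc A\subset\mc I$ of affine functions of $v$. The standing assumption of \cite{bl}, that nothing else is conserved, will be used only in the form
\begin{equation}
\label{cons}
\mc I\;=\;\mc A\;.
\end{equation}
We return to this point in Section \ref{sec6}.

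Let $\theta(s)=e^s/(1+e^s)$. For $\lambda\in\mc I$, the Bernoulli product measure with densities $\theta(\lambda_v)$ is invariant. The choice $\lambda=0$ gives the uniform measure on $X_N$, denoted by $\nu_*$.

Let $\phi:[0,T]\times\bb T^d\to\mc I$ be smooth. A \emph{local equilibrium associated to $\phi$} is a family of Bernoulli product measures $\nu^N_t$, with $E_{\nu_t^N}[\eta(x,v)]=\rho^N_v(t,x/N)$, such that
\begin{equation}
\label{le}
\big(\theta^{-1}(\rho^N_v)\big)_{v\in\mc V}\in\mc I\;,\qquad
\rho^N_v\;=\;\tfrac12+\epsilon\,\phi_v+O(\epsilon^2)\quad\text{in }C^3([0,T]\times\bb T^d)\;.
\end{equation}
One example is $\rho^N_v=\theta(4\epsilon\phi_v)$.

\subsection{Incompressible limit}
\label{ss22}

The macroscopic equation for $\phi$ is most conveniently written as
\begin{equation}
\label{pde}
g(t,u)\perp\mc I\ \text{ for all }(t,u)\;,\qquad\text{where}\quad
g_v\;=\;\Delta\phi_v+v\cdot\nabla\phi_v^2-\partial_t\phi_v\;.
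\end{equation}
The Navier-Stokes equation of \cite{bl}, for a vector field $\bs\varphi=(\varphi_1,\dots,\varphi_d)$, is
\begin{equation}
\label{ns}
\left\{
\begin{aligned}
&\operatorname{div}\bs\varphi=0\;,\\
&\partial_t\varphi_\ell=A_0\,\partial_\ell\varphi_\ell^2+A_1\,\bs\varphi\cdot\nabla\varphi_\ell+A_2\,\partial_\ell|\bs\varphi|^2+\Delta\varphi_\ell\;.
\end{aligned}
\right.
\end{equation}
Here, with $B=\sum_vv_1^2$,
\[
A_2=B^{-2}\sum_vv_1^2v_2^2\;,\qquad A_1=2A_2\;,\qquad A_0=B^{-2}\sum_vv_1^4-3A_2\;,
\]
and $A_2=0$ if $d=1$. (The exponent of $B$ in $A_1$ is misprinted in the arXiv version of \cite{bl}.)

Fix a constant $\varphi_0$ and a smooth solution $\bs\varphi$ of \eqref{ns}. The reference measure $\nu^N_t$ of \cite{bl} is the product measure whose densities $\rho^N_v=\theta(\lambda_v)$ are determined by
\begin{equation}
\label{ref}
\lambda(t,u)\in\mc A\;,\qquad
\sum_v\rho^N_v=\frac{|\mc V|}2+\epsilon\varphi_0\;,\qquad
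\sum_vv\,\rho^N_v=\epsilon\bs\varphi\;.
\end{equation}
Let us check that this fits the above framework, with
\begin{equation}
\label{phi}
\phi_v\;=\;\frac{\varphi_0}{|\mc V|}+\frac{v\cdot\bs\varphi}B\;.
\end{equation}

By symmetry, $\sum_v\phi_v=\varphi_0$ and $\sum_vv\phi_v=\bs\varphi$. Hence \eqref{ref} reads $P[\theta(\lambda)-1/2]=\epsilon\phi$, where $P$ is the orthogonal projection on $\mc A$. As a map from $\mc A$ to itself, the left hand side vanishes at $0$ and has derivative $\frac14\mathrm{Id}$ there. By the inverse function theorem, $\lambda$ is a smooth function of $\epsilon\phi$, and $\lambda=4\epsilon\phi+O(\epsilon^2)$ in $C^3$. This gives \eqref{le}.

Next, the odd moments of $\mc V$ vanish, and
\[
B^{-2}\sum_vv_iv_jv_kv_\ell=A_2\,(\delta_{i,j}\delta_{k,\ell}+\delta_{i,k}\delta_{j,\ell}+\delta_{i,\ell}\delta_{j,k})+A_0\,\mathbf 1\{i=j=k=\ell\}\;.
\]
Therefore $\sum_vg_v=2\varphi_0|\mc V|^{-1}\operatorname{div}\bs\varphi$ and
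\[
\sum_vv_\ell\, g_v=A_0\,\partial_\ell\varphi_\ell^2+A_1\operatorname{div}(\varphi_\ell\,\bs\varphi)+A_2\,\partial_\ell|\bs\varphi|^2+\Delta\varphi_\ell-\partial_t\varphi_\ell\;.
\]
Both vanish by \eqref{ns}. Thus $g\perp\mc A$, which under \eqref{cons} is \eqref{pde}.

\subsection{Statement of the results}

\begin{theorem}
\label{main}
Assume \eqref{ab} and \eqref{cons}. Let $\bs\varphi$ be a smooth solution of \eqref{ns} on $[0,T]\times\bb T^d$, and let $\nu^N_t$ be given by \eqref{ref}. If the probability measures $\mu^N$ satisfy $H(\mu^N|\nu^N_0)=o(N^{d-2b})$, then
\[
\sup_{0\le t\le T}H(\mu^NS^N_t|\nu^N_t)\;=\;o(N^{d-2b})\;.
\]
\end{theorem}

This is \cite[Theorem 2.1]{bl} without the spectral gap hypothesis, the condition $b<a$, and the first two inequalities of \cite[(2.13)]{bl}. By Subsection \ref{ss22}, it is a particular case of the next result, in which \eqref{cons} is not assumed. Let
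\[
\gamma_N\;=\;N^{-b}+N^{-2a}+M^{-2}+N^{2b}M^{-d}\;,
\]
which tends to $0$ by \eqref{ab}.

\begin{theorem}
\label{general}
Assume \eqref{ab}. Let $\phi:[0,T]\times\bb T^d\to\mc I$ be a smooth solution of \eqref{pde}, and let $\nu^N_t$ be a local equilibrium associated to $\phi$. There is a constant $C$ such that, for all large $N$ and all probability measures $\mu$ on $X_N$,
\[
\sup_{0\le t\le T}H(\mu S^N_t|\nu^N_t)\;\le\;C\,\big\{H(\mu|\nu^N_0)+\gamma_NN^{d-2b}\big\}\;.
\]
\end{theorem}

\begin{corollary}
\label{lln}
In the setting of Theorem \ref{general}, suppose that $H(\mu^N|\nu^N_0)=o(N^{d-2b})$. For every $t\le T$, $v\in\mc V$ and continuous $F:\bb T^d\to\bb R$,
\[
N^{b-d}\sum_xF(x/N)\,\{\eta(x,v)-1/2\}\;\longrightarrow\;\int_{\bb T^d}F(u)\,\phi_v(t,u)\,du
\quad\text{in }L^2(\mu^NS^N_t)\;.
\]
\end{corollary}

Summing over $v$ with weights $1$ and $v_k$ gives \cite[Corollary 2.2]{bl}.

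\section{Proof of the incompressible limit}
\label{sec3}

From now on $N$ is large and is often omitted from the notation. The constants $C$, and those implicit in $O(\cdot)$, do not depend on $N$, $t$, the sites, the configuration or the measure $\mu$.

\subsection{Entropy and Dirichlet form}

For probability measures $\mu$ and $\nu>0$, with $f=d\mu/d\nu$, set
\[
D_m(\mu|\nu)=E_\nu\Big[c_m(\eta)\big\{\sqrt{f(\eta^m)}-\sqrt{f(\eta)}\big\}^2\Big]\;,\qquad
D(\mu|\nu)=\sum_mD_m(\mu|\nu)\;.
\]
The two inequalities announced in the introduction hold for an arbitrary probability measure $\mu$ on $X_N$.

\begin{lemma}
\label{static}
Let $\nu>0$ be a product measure. For each $x$, let $F_x$, $G_x$ be functions of $\eta_x$ with values in $[-1,1]$ and mean zero under $\nu$. Then, for every $\delta>0$,
\begin{align}
\delta\sum_x\big|E_\mu[F_x]\big|\;&\le\;H(\mu|\nu)+\delta^2N^d\;,\label{one}\\
\frac1n\sum_{x\sim y}\big|E_\mu[F_xG_y]\big|\;&\le\;6H(\mu|\nu)+\frac{N^d}n\;.\label{two}
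\end{align}
\end{lemma}

\begin{lemma}
\label{collision}
For every $h:\bb T_N^d\to\mc I^\perp$,
\[
\Big|\sum_{x,v}h_v(x)\,E_\mu[\sigma(x,v)]\Big|\;\le\;C\,\|h\|_\infty\big\{H(\mu|\nu_*)+D(\mu|\nu_*)+\epsilon^2N^d\big\}\;.
\]
\end{lemma}

Both sides of the bound in Theorem \ref{general} are continuous in $\mu$, so we may assume $\mu>0$. Let $\mu_t=\mu S^N_t$. Yau's inequality states that
\begin{equation}
\label{yau}
\frac d{dt}H(\mu_t|\nu_t)\;\le\;-D(\mu_t|\nu_t)+E_{\mu_t}[\Psi_t]\;,
\end{equation}
where
\[
\Psi_t(\eta)\;=\;\sum_m\Big\{c_m(\eta^m)\frac{\nu_t(\eta^m)}{\nu_t(\eta)}-c_m(\eta)\Big\}-\partial_t\log\nu_t(\eta)\;.
\]
Indeed, with $f=d\mu_t/d\nu_t$, the derivative equals $E_{\nu_t}[f\mc L_N\log f]-E_{\mu_t}[\partial_t\log\nu_t]$. Since $\alpha\log(\beta/\alpha)\le\beta-\alpha-(\sqrt\beta-\sqrt\alpha)^2$, the first term is at most $E_{\nu_t}[\mc L_Nf]-D(\mu_t|\nu_t)$. Changing variables by the involutions $\eta\mapsto\eta^m$ gives \eqref{yau}.

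\subsection{The entropy production}

\begin{proposition}
\label{prod}
Under the assumptions of Theorem \ref{general}, for every $t\le T$ and every probability measure $\mu$,
\[
E_\mu[\Psi_t]\;\le\;C\big\{H(\mu|\nu_t)+\gamma_N\,\epsilon^2N^d\big\}+C\epsilon\,\big\{H(\mu|\nu_*)+D(\mu|\nu_*)\big\}\;.
\]
\end{proposition}

\begin{proof}
\emph{An exact formula.} Collisions do not contribute to $\Psi_t$. Indeed, by the first condition in \eqref{le}, a collision of positive rate leaves $\nu_t(\eta)$ unchanged. Moreover $c_{x,q}(\eta^{x,q})=c_{x,q^*}(\eta)$, where $q^*=(v',w',v,w)$, so the sum over $q$ cancels.

Fix $v$ and write
\[
\rho_x=\rho_v(t,x/N)\;,\quad
\omega_x=\frac{\eta(x,v)-\rho_x}{\rho_x(1-\rho_x)}\;,\quad
J_{x,y}=N^2p_N(y-x,v)\,\rho_x(1-\rho_y)\;.
\]
We add a superscript $v$ when needed. Note that $|\omega_x|\le4$ and that $\partial_t\log\nu_t=\sum_{x,v}\omega^v_x\,\partial_t\rho^v_x$. Since
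\[
\frac{\eta(x,v)}{\rho_x}=1+(1-\rho_x)\,\omega_x\;,\qquad
\frac{1-\eta(x,v)}{1-\rho_x}=1-\rho_x\,\omega_x\;,
\]
the jump $(x,y,v)$ contributes to $\Psi_t$ the product of $J_{x,y}$ and
\[
\frac{\eta(y,v)[1-\eta(x,v)]}{\rho_y(1-\rho_x)}-\frac{\eta(x,v)[1-\eta(y,v)]}{\rho_x(1-\rho_y)}
\;=\;\omega_y-\omega_x+(\rho_y-\rho_x)\,\omega_x\omega_y\;.
\]
Summing, and symmetrizing the quadratic term, we get
\begin{equation}
\label{psi}
\Psi_t\;=\;\sum_v\sum_{x\sim y}K^v_{x,y}\,\omega^v_x\omega^v_y+\sum_v\sum_xR^v_x\,\omega^v_x\;,
\end{equation}
where
\[
K_{x,y}=\tfrac12(J_{x,y}-J_{y,x})(\rho_y-\rho_x)\;,\qquad
R_x=\sum_{y:\,y\sim x}(J_{y,x}-J_{x,y})-\partial_t\rho_x\;.
\]

\emph{The quadratic part.} For $x\sim y$ we have $\rho_y-\rho_x=O(\epsilon M/N)$. As $M/N\le N^{-a}$,
\[
J_{x,y}-J_{y,x}=\frac{N^2A_M}{M^{d+2}}\big\{2(\rho_x-\rho_y)+O(N^{-a})\big\}=O\Big(\frac{N^{2-a}}{M^{d+2}}\Big)\;.
\]
Hence $|K_{x,y}|\le CN^{1-a-b}M^{-d-1}\le C/n$. By \eqref{two}, the expectation of the first sum in \eqref{psi} is at most $C\{H(\mu|\nu_t)+N^dM^{-d}\}$.

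\emph{The linear part.} By the definition of $J$,
\begin{equation}
\label{R}
R_x+\partial_t\rho_x=N^2\sum_{z\in\Lambda_M}p_N(z,v)\big\{(1-\rho_x)(\rho_{x-z}-\rho_x)+\rho_x(\rho_{x+z}-\rho_x)\big\}\;.
\end{equation}
By Taylor's formula at $x/N$, the expression in braces equals
\[
\frac1N\,z\cdot\nabla(\rho_v-1/2)^2+\frac1{2N^2}(z\cdot\nabla)^2\rho_v+O(\epsilon M^3/N^3)\;.
\]
By \eqref{moments}, the right hand side of \eqref{R} is therefore
\[
\frac{N^{1-a}}M\,v\cdot\nabla(\rho_v-1/2)^2+\Delta\rho_v+O(\epsilon N^{-a})\;.
\]
Since $N^{1-a}/M=\epsilon^{-1}\{1+O(M^{-1})\}$, \eqref{le} gives
\[
R^v_x\;=\;\epsilon\,g_v(t,x/N)+O(\delta)\;,\qquad\delta=\epsilon\,(\epsilon+N^{-a}+M^{-1})\;.
\]
The remainder is deterministic. By \eqref{one}, its contribution to $E_\mu[\Psi_t]$ is at most $C\{H(\mu|\nu_t)+\delta^2N^d\}$.

For the main term, note that $\omega^v_x=2\sigma(x,v)-4\epsilon\phi_v(t,x/N)+O(\epsilon^2)$, and that $\sum_vg_v\phi_v=0$ because $g\perp\mc I$. Thus
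\[
\epsilon\sum_{x,v}g_v(t,x/N)\,\omega^v_x\;=\;2\epsilon\sum_{x,v}g_v(t,x/N)\,\sigma(x,v)+O(\epsilon^3N^d)\;.
\]
By Lemma \ref{collision}, this has expectation at most $C\epsilon\{H(\mu|\nu_*)+D(\mu|\nu_*)+\epsilon^2N^d\}$. The proposition follows, since $M^{-d}+\delta^2+\epsilon^3\le C\gamma_N\epsilon^2$.
\end{proof}

\subsection{The Gronwall argument}

\begin{proof}[Proof of Theorem \ref{general}]
Write $H(t)=H(\mu_t|\nu_t)$. We have $d\nu_0/d\nu_*=\prod_{x,v}\{1+(2\rho^v_x-1)\sigma(x,v)\}$, with $\rho$ taken at time $0$. Using $\log(1+s)\le s$, then $\sigma=2(\eta-\rho)+O(\epsilon)$ and \eqref{one} with $\delta=\epsilon$, we find
\[
H(\mu|\nu_*)\;\le\;H(0)+\sum_{x,v}(2\rho^v_x-1)\,E_\mu[\sigma(x,v)]\;\le\;C\{H(0)+\epsilon^2N^d\}\;.
\]
For the constant profile $1/2$, formulas \eqref{psi} and \eqref{R} give $\Psi=0$. So \eqref{yau}, with $\nu_*$ in place of $\nu_t$, yields
\[
H(\mu_t|\nu_*)+\int_0^tD(\mu_s|\nu_*)\,ds\;\le\;H(\mu|\nu_*)\;\le\;C\{H(0)+\epsilon^2N^d\}\;.
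\]
Now integrate \eqref{yau}, and use Proposition \ref{prod}, the last bound and $\epsilon\le\gamma_N$:
\[
H(t)\;\le\;C\{H(0)+\gamma_N\,\epsilon^2N^d\}+C\int_0^tH(s)\,ds\;,\qquad t\le T\;.
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Correlations and entropy}
\label{sec4}

\begin{proof}[Proof of Lemma \ref{static}]
Write $H=H(\mu|\nu)$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. Order the sites arbitrarily. Let $\pi_x$ be the conditional law of $\eta_x$ under $\mu$ given $(\eta_y)_{y<x}$, and let $\hat F_x$, $\hat G_x$ be the means of $F_x$, $G_x$ under $\pi_x$. If $\nu_x$ is the marginal of $\nu$ at $x$, Pinsker's inequality gives $\hat F_x^2\le2H(\pi_x|\nu_x)$, and the chain rule gives $\sum_xE_\mu[H(\pi_x|\nu_x)]=H$. Hence
\begin{equation}
\label{marton}
\sum_x\|\hat F_x\|^2\le2H\;,\qquad\text{and likewise}\quad\sum_x\|\hat G_x\|^2\le2H\;.
\end{equation}
Since $\delta|E_\mu[F_x]|\le\delta\|\hat F_x\|\le\frac12(\|\hat F_x\|^2+\delta^2)$, this proves \eqref{one}.

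For $x<y$,
\[
E_\mu[F_xG_y]\;=\;E_\mu[\hat F_x\hat G_y]+E_\mu[(F_x-\hat F_x)\,\hat G_y]\;.
\]
The first term is at most $\frac12(\|\hat F_x\|^2+\|\hat G_y\|^2)$ in absolute value. The martingale differences $F_x-\hat F_x$ are orthogonal in $L^2(\mu)$ and have norm at most $1$. By the inequalities of Schwarz and Bessel, for each $y$,
\[
\frac1n\sum_{x:\,x\sim y}\big|E_\mu[(F_x-\hat F_x)\,\hat G_y]\big|\;\le\;\frac{\|\hat G_y\|}{\sqrt n}\;\le\;\frac12\Big(\|\hat G_y\|^2+\frac1n\Big)\;.
\]
By \eqref{marton}, the pairs $x<y$ thus contribute at most $3H+N^d/(2n)$ to the left hand side of \eqref{two}. For the pairs $x>y$, exchange the roles of $F$ and $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lln}]
The decomposition $F_x=\hat F_x+(F_x-\hat F_x)$ also gives $\|\sum_xF_x\|\le N^{d/2}(\sqrt{2H}+1)$. Assume $|F|\le1$, and take $\mu=\mu^NS^N_t$, $\nu=\nu^N_t$ and $F_x=F(x/N)\{\eta(x,v)-\rho^v_x\}$. By Theorem \ref{general}, and since \eqref{ab} implies $2b<d$, we get $N^{b-d}\|\sum_xF_x\|\to0$. It remains to insert \eqref{le} and to pass to the limit in a Riemann sum.
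\end{proof}

\section{The collision estimate}
\label{sec5}

\begin{proof}[Proof of Lemma \ref{collision}]
Write $H$, $D$, $D_m$ for $H(\mu|\nu_*)$, $D(\mu|\nu_*)$, $D_m(\mu|\nu_*)$, and let $f=d\mu/d\nu_*$. By the definition of $\mc I$, the space $\mc I^\perp$ is spanned by the vectors $\mathbf 1_v+\mathbf 1_w-\mathbf 1_{v'}-\mathbf 1_{w'}$ with $q=(v,w,v',w')\in\mc Q$. Each $h(x)$ is a combination of them with coefficients $O(\|h\|_\infty)$. Fix $q$ and set, at each site $x$,
\[
(s_1,s_2,s_3,s_4)\;=\;\big(\sigma(x,v),\,\sigma(x,w),\,-\sigma(x,v'),\,-\sigma(x,w')\big)\;.
\]
It suffices to show that $\sum_x|E_\mu[s_1+s_2+s_3+s_4]|\le C\{H+D+\epsilon^2N^d\}$.

We have $16\,p(x,q,\eta)=\prod_i(1+s_i)$ and $16\,p(x,q,\eta^{x,q})=\prod_i(1-s_i)$. Subtracting,
\begin{equation}
\label{key}
s_1+s_2+s_3+s_4\;=\;8\,\big\{p(x,q,\eta)-p(x,q,\eta^{x,q})\big\}-\sum_{i<j<k}s_is_js_k\;.
\end{equation}

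Each rate $c_m$ is a constant $r_m$ times an indicator function. If $U:X_N\to\bb R$ is bounded in absolute value by this indicator, a change of variables and Schwarz inequality give
\begin{equation}
\label{ibp}
\big|E_\mu[U(\eta)-U(\eta^m)]\big|=\big|E_{\nu_*}\big[U(\eta)\{f(\eta)-f(\eta^m)\}\big]\big|\le2\sqrt{D_m/r_m}\;.
\end{equation}
For $m=(x,q)$ and $U=p(x,q,\cdot)$, the right hand side is at most $D_m+N^{-2}$. After summation over $x$, the first term on the right of \eqref{key} thus contributes at most $8\{D+\epsilon^2N^d\}$.

Up to sign, each cubic monomial in \eqref{key} has the form $\sigma(x,u)F_x$, where $u\in\mc V$ and $F_x$ is the product of the spins at $x$ of two further, distinct velocities. Write
\[
\sigma(x,u)F_x\;=\;\frac1n\sum_{y:\,y\sim x}F_x\,\sigma(y,u)+\frac2n\sum_{y:\,y\sim x}F_x\,\{\eta(x,u)-\eta(y,u)\}\;.
\]
Both $F_x$ and $\sigma(y,u)$ have mean zero under $\nu_*$. By \eqref{two}, the first sum contributes at most $6H+N^d/n\le6H+\epsilon^2N^d$.

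In the second sum, the summand equals $U(\eta)-U(\eta^m)$ for the jump $m=(x,y,u)$ and $U=F_x\,\eta(x,u)[1-\eta(y,u)]$. For a jump, $1/(nr_m)\le CM^2/N^2\le C\epsilon^2$. By \eqref{ibp},
\[
\frac1n\,\big|E_\mu[U(\eta)-U(\eta^m)]\big|\;\le\;D_m+\frac1{n^2r_m}\;\le\;D_m+\frac{C\epsilon^2}n\;.
\]
The sum of these bounds over the $nN^d$ pairs $x\sim y$ is at most $D+C\epsilon^2N^d$.
\end{proof}

This completes the proofs of all the results of Section \ref{sec2}.

\section{On the conserved quantities}
\label{sec6}

Condition \eqref{cons} holds for Model I of \cite{bl}, $\mc V=\{\pm e_1,\dots,\pm e_d\}$: there $\lambda\in\mc I$ means that $\lambda_{e_j}+\lambda_{-e_j}$ does not depend on $j$, so that $\lambda$ is affine.

One could also understand the standing assumption of \cite{bl} as irreducibility of the dynamics in a cube on each level set of mass and momentum. If $\mc V\subset\bb Q^d$, this implies \eqref{cons}. Indeed, $\mc A^\perp$ is then spanned by integer vectors $k$. Two configurations with, respectively, $k_v^+$ and $k_v^-$ particles of each velocity $v$ have the same mass and momentum, so irreducibility forces $k\perp\mc I$.

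For arbitrary $\mc V$, \eqref{cons} follows from irreducibility together with the equivalence of ensembles used in \cite{bl}. Indeed, for $\lambda\in\mc I$ and empirical densities $(\rho_v)$ in a cube, irreducibility makes $\sum_v\lambda_v\rho_v$ equal to the canonical expectation of $\sum_v\lambda_v\eta(0,v)$. Letting the cube grow, the equivalence of ensembles shows that this linear function of $\rho\in(0,1)^{\mc V}$ depends only on $\sum_v(1,v)\rho_v$. Hence $\lambda\in\mc A$.

Finally, however the assumption is read, Theorem \ref{general} covers every case in which the conclusion is true.

\begin{proposition}
\label{iff}
Keep the hypotheses of Theorem \ref{main}, except \eqref{cons}. Then $H(\mu^NS^N_t|\nu^N_t)=o(N^{d-2b})$ for all $t\le T$ if and only if the function \eqref{phi} satisfies \eqref{pde}.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{general}. Conversely, fix $s<T$. Equation \eqref{pde} is a semilinear heat system for an $\mc I$-valued function. It therefore has a smooth solution $\tilde\phi$ on some interval $[s,s']\subset[0,T]$, $s'>s$, with $\tilde\phi(s)=\phi(s)$ \cite[Chapter 15]{t}. With $\lambda$ as in \eqref{ref}, the chemical potentials $\lambda(s)+4\epsilon\{\tilde\phi(t)-\phi(s)\}$ define a local equilibrium associated to $\tilde\phi$ which equals $\nu^N_s$ at time $s$. So Corollary \ref{lln} holds on $[s,s']$ with limit $\tilde\phi$. Its proof, applied to $\nu^N_t$, gives the limit $\phi$. Hence $\phi=\tilde\phi$ on $[s,s']$. Since $s$ is arbitrary, \eqref{pde} follows.
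\end{proof}

This matters for Model II of \cite{emy,bl}, whose velocities are the $24$ images of $(1,1,\varpi)$, with $\varpi=(3+\sqrt{10})^{1/2}$. It is listed in \cite{bl} as an example with no further conserved quantity, though the spectral gap hypothesis is not verified for it. Since $\varpi$ is irrational, $\lambda_v=v_1\mathbf 1\{|v_1|=\varpi\}$ is a collision invariant, and it is not affine. Take $\varphi_0=0$ and
\[
\bs\varphi=e^{-8\pi^2t}\big(\cos\vartheta,\,-\cos\vartheta,\,\sqrt2\sin\vartheta\big)\;,\qquad\vartheta=2\pi(u_1+u_2)\;.
\]
This divergence free field solves the heat equation. It also solves \eqref{ns}, because $A_0=0$, $\bs\varphi\cdot\nabla\bs\varphi=0$ and $\nabla|\bs\varphi|^2=0$. However,
\[
\sum_v\lambda_vg_v\;=\;8B^{-2}\varpi^2(\varpi^2-3)\,\partial_1\varphi_1^2\;\not\equiv\;0\;.
\]
By Proposition \ref{iff}, the conclusion of Theorem \ref{main} fails for Model II, so \eqref{cons} cannot be dropped. In the present scaling the limit of that model is given by \eqref{pde}.

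\end{document}
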